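# On extremal mappings in smooth pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Euler–Lagrange equations for extremal holomorphic discs in every bounded pseudoconvex domain with $\mathcal C^2$ boundary. They follow from a multiplier rule, which contains Theorem 1 of [Edi], and from a weighted Hopf lemma. In worm domains the weight cannot be omitted.

## 1. Introduction and the main results

Let $D\subset\mathbb C^n$ be a bounded domain and let $E$ be the unit disc. A mapping $f\in\mathcal O(E,D)$ is *almost proper* if almost all of its boundary values lie in $\partial D$.

Our purpose is to prove almost properness and an Euler–Lagrange equation for extremal mappings without using a plurisubharmonic defining function. The strongly convex case is due to Lempert [Lem]. Poletsky [Pol] treated domains defined by a smooth plurisubharmonic function. Edigarian [Edi] allowed this function to be only continuous, provided that it is uniformly differentiable, with a weight, along the boundary of the disc. The later accounts known to us ([Jar-Pfl, §11.4], [Ber-Del-Joo]) keep the plurisubharmonic defining function. Almost properness alone is obtained in [Edi-Kli], under a Runge-type condition and the estimate $\operatorname{dist}(f(z),\partial D)\ge c(1-|z|)$. A smooth pseudoconvex domain need not have such a defining function [Die-For 1], and its extremals need not satisfy this estimate (Proposition 6).

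We use the following notation:

- $T:=\partial E$; $\sigma$ is the normalized Lebesgue measure on $T$; $P[a]$ is the Poisson integral of $a$;
- $\Gamma_\zeta:=\{z\in E:|z-\zeta|<2(1-|z|)\}$ for $\zeta\in T$;
- $h^*$ is the non-tangential boundary function of $h$ (also when $h$ is a matrix);
- $X\bullet Y:=\sum X_jY_j$, $\ \nabla u:=(\partial u/\partial z_1,\dots,\partial u/\partial z_n)$, $\ t^+:=\max\{t,0\}$;
- $\delta(x):=\operatorname{dist}(x,\partial D)$.

Let $0<\nu<1$ and let $w_1,\dots,w_N$ be $\mathbb C^n$-valued mappings, holomorphic in $\{\nu<|z|<1\}$ and continuous on its closure. Put
$$\Phi_j(h):=\int_T\operatorname{Re}(h^*\bullet w_j)\,d\sigma,\qquad h\in H^\infty(E,\mathbb C^n),\qquad \Phi:=(\Phi_1,\dots,\Phi_N).$$
The $\Phi_j$ are assumed linearly independent over $\mathbb R$. (The independence required in [Edi] implies this.)

As in [Edi], $f\in\mathcal O(E,D)$ is an *extremal for* $(\mathcal P)$ if no $\tilde f\in\mathcal O(E,D)$ satisfies $\Phi(\tilde f)=\Phi(f)$ and $\tilde f(E)\subset\subset D$. The problem is of *type* $(\mathcal P_m)$ if all $Qw_j$ extend holomorphically to $E$ for some $Q(z)=\prod_{k=1}^m(z-b_k)$ with $b_k\in E$. Extremal discs for the Kobayashi–Royden metric and for the Lempert function are extremals for problems of type $(\mathcal P_1)$ [Edi, Lemma 20].

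A *gauge* is a function $q:T\times\mathbb C^n\to[0,\infty)$ that is measurable in $\zeta$, convex and positively homogeneous in $X$, and satisfies $q(\zeta,X)\le\mathrm{const}\,\|X\|$.

The first result assumes neither pseudoconvexity nor smoothness.

**Theorem 1.** *Let $f\in\mathcal O(E,D)$ be an extremal for $(\mathcal P)$, let $q$ be a gauge, and let $A\in H^\infty(E,\mathbb C^{n\times n})$ be invertible at each point of $E$. Put*
$$D_z:=\{X\in\mathbb C^n: f(z)+(1-|z|)A(z)X\in D\}.$$
*Assume that:*

(a) *there is $c>0$ such that $\{\|X\|<c\}\subset D_z$ for all $z\in E$;*

(b) *for a.a. $\zeta\in T$, each compact subset of $\{X:q(\zeta,X)<1\}$ lies in $D_z$ for all $z\in\Gamma_\zeta$ close enough to $\zeta$.*

*Then there are $\lambda\in\mathbb R^N\setminus\{0\}$ and $g\in H^\infty(E,\mathbb C^n)$ with $g(0)=0$ such that $\Psi:=(A^*)^{\mathsf T}\sum_k\lambda_kw_k+g^*$ satisfies, for a.a. $\zeta\in T$,*
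$$\Psi(\zeta)\ne0,\qquad \operatorname{Re}(\Psi(\zeta)\bullet X)\le q(\zeta,X)\quad(X\in\mathbb C^n).\tag{1}$$

We shall use the following elementary fact. If $q(\zeta,X)=(\operatorname{Re}(v\bullet X))^+$, then (1) says that $v\neq0$ and $\Psi(\zeta)=\varrho v$ with $0<\varrho\le1$.

**Corollary 2.** *Let $D=\{u<0\}\subset\subset G$, where $u$ is continuous and plurisubharmonic on a domain $G$. Let $f$ be an extremal, $q$ a gauge, and $A$ a bounded, pointwise invertible holomorphic matrix. Suppose that for some $M,\varepsilon>0$ and a.a. $\zeta\in T$,*
$$u(f^*(\zeta)+A^*(\zeta)X)\le M\|X\|\qquad(\|X\|\le\varepsilon),\tag{2}$$
$$\limsup_{t\to0+,\ Y\to X}\frac{u(f^*(\zeta)+tA^*(\zeta)Y)^+}{t}\le q(\zeta,X)\qquad(X\in\mathbb C^n).\tag{3}$$
*Then the conclusion of Theorem 1 holds.*

**Remark 3.** (a) Corollary 2 contains Theorem 1 of [Edi]. There $A=\operatorname{diag}(s_1,\dots,s_n)$, and the hypotheses give
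$$u(f^*+A^*X)=u(f^*)+2\operatorname{Re}(v\bullet X)+o(\|X\|),\qquad v:=A^*\nabla u(f^*),$$
uniformly in $\zeta$. Since $u$ is bounded near $\bar D$, the function $v$ is bounded, and (2) follows. Take $q=(2\operatorname{Re}(v\bullet X))^+$ where $u(f^*)=0$, and $q=0$ elsewhere. Then (1) gives $f^*\in\partial D$ and $\Psi=\varrho v$ with $0<\varrho\le2$ a.e., which is the assertion of that theorem.

(b) Differentiability is not needed. If $u$ is locally Lipschitz, take $A=I$. Let $q$ be the positive part of Clarke's directional derivative of $u$ at $f^*$ where $u(f^*)=0$, and $0$ elsewhere. Then every extremal is almost proper, and $\operatorname{Re}(\Psi\bullet\,\cdot\,)$ is a.e. a bounded positive multiple of a Clarke subgradient of $u$ at $f^*$.

For a smooth pseudoconvex domain, the exhaustion functions of [Die-For 2] give $\delta(f(z))\ge c(1-|z|)^{1/\eta}$ with some $\eta<1$. This is too weak for condition (a). The next theorem supplies the required estimate.

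**Theorem 4.** *Let $D$ be a bounded pseudoconvex domain with $\mathcal C^2$ boundary. There is $p=p(D)>0$ such that for every $f\in\mathcal O(E,D)$ there is an outer function $s\in H^\infty(E)$ with $1/s\in H^p(E)$ and*
$$\delta(f(z))\ge(1-|z|)\,|s(z)|,\qquad z\in E.\tag{4}$$

Together, Theorems 1 and 4 give our principal result.

**Theorem 5.** *Let $D$ be a bounded pseudoconvex domain with $\mathcal C^2$ boundary, and let $u$ be any $\mathcal C^2$ defining function. Then every extremal $f$ for $(\mathcal P)$ is almost proper.*

*Moreover, for each zero-free $s\in H^\infty(E)$ satisfying (4), there are $\lambda\in\mathbb R^N\setminus\{0\}$, $g\in H^\infty(E,\mathbb C^n)$ with $g(0)=0$, and $\varrho\in L^\infty(T)$ with $\varrho>0$, such that*
$$s^*\sum_{k=1}^N\lambda_kw_k+g^*=\varrho\,\frac{s^*}{|s^*|}\,\nabla u(f^*)\quad\text{a.e. on }T.\tag{5}$$
*In particular, $\sum\lambda_kw_k+g_1^*=\varrho_1\nabla u(f^*)$ for some $g_1\in H^p(E,\mathbb C^n)$ with $g_1(0)=0$ and some $0<\varrho_1\in L^p(T)$, where $p=p(D)$.*

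If $u$ is plurisubharmonic, the classical Hopf lemma allows a constant $s$, and (5) becomes Poletsky's equation. In general that equation is false.

Let $\chi\ge0$ be a smooth, even, convex function on $\mathbb R$ with $\chi^{-1}(0)=[-\mu,\mu]$. The *worm domain* is $W:=\{u<0\}\subset(\mathbb C\setminus\{0\})\times\mathbb C$, where
$$u(z_1,z_2):=|z_2-e^{it}|^2+\chi(t)^2-1,\qquad t:=\log|z_1|^2.$$
It is bounded, smooth and pseudoconvex, and $\partial W$ is strongly pseudoconvex off $\{z_2=0\}$ ([Die-For 1], [Kra-Pel, §1]).

**Proposition 6.** *If $\mu>4$, there is an extremal disc $f$ for the Kobayashi–Royden metric of $W$ with the following properties:*

(a) *there is no $\varrho>0$ for which $\zeta\varrho(\zeta)\nabla u(f^*(\zeta))$ is the boundary function of an $H^1$ mapping;*

(b) *if $s$ satisfies (4) and $1/s\in H^p$, then $p\le2/(\mu-2)$.*

Finally, Corollary 2 extends the description of extremals in complex ellipsoids [Edi, Theorem 4] to a larger class of domains.

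**Corollary 7.** *Let $D$ be a bounded pseudoconvex complete Reinhardt domain with logarithmic image $\Omega$. Let $f$ be an extremal for $(\mathcal P_m)$ with all $f_j\not\equiv0$. Then there are polynomials*
$$R_j(z)=c_j\prod_{k=1}^m(z-\alpha_{kj})(1-\bar\alpha_{kj}z),\qquad c_j\ge0,\quad\alpha_{kj}\in\bar E,$$
*not all zero, such that for a.a. $\zeta\in T$ the point $(\log|f_j^*(\zeta)|)_{j=1}^n$ maximizes $x\mapsto\sum_j|R_j(\zeta)|x_j$ on $\bar\Omega$. If $c_j>0$, the inner factor of $f_j$ is a finite Blaschke product with zeros among $\alpha_{1j},\dots,\alpha_{mj}$.*

For the Kobayashi–Royden metric and the Lempert function, formulas of this kind were found by Zając [Zaj] when $n=2$ or $\Omega$ is strictly convex.

Several ingredients are borrowed. The use of the Hahn–Banach theorem, and the shrinking of the disc by the exponential of a Schwarz integral, come from [Pol]. Holomorphic weights come from [Edi]. Lemma 9 is a variant of Privalov's sawtooth construction. The function $\beta$ in Lemma 11 is essentially the pull-back of D'Angelo's form (cf. [Boa-Str]). Lemma 13 follows Wolff's argument for the corona theorem (cf. [Gar]).

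Theorem 1 is proved in §2, Theorems 4 and 5 in §3, the corollaries in §4, and Proposition 6 in §5.

## 2. Proof of Theorem 1

Fix $r\in(\nu,1)$. By Cauchy's theorem,
$$\Phi_j(h)=\int_T\operatorname{Re}\big(h(r\zeta)\bullet w_j(r\zeta)\big)\,d\sigma(\zeta),\qquad\text{so}\qquad\|\Phi(h)\|\le C\max_{|z|\le r}\|h(z)\|.\tag{6}$$
The formula $J(h):=\int_Tq(\zeta,h(\zeta))\,d\sigma(\zeta)$ defines a continuous sublinear functional on $L^1(T,\mathbb C^n)$. The main step is the following.

**Lemma 8.** *There is $\lambda\in\mathbb R^N\setminus\{0\}$ such that $\lambda\bullet\Phi(Ah)\le J(h^*)$ for all $h\in H^\infty(E,\mathbb C^n)$.*

We first deduce the theorem from it.

*Proof of Theorem 1.* Put $w:=\sum\lambda_kw_k$. By the Hahn–Banach theorem, $h^*\mapsto\lambda\bullet\Phi(Ah)$ extends to a real-linear functional on $L^1(T,\mathbb C^n)$ dominated by $J$. The extension has the form $h\mapsto\int\operatorname{Re}(\Psi\bullet h)\,d\sigma$ with $\Psi\in L^\infty$. Test it on $\mathbf 1_SX$, with $S\subset T$ measurable and $X$ in a countable dense set. This gives the inequality in (1).

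The function $\Psi-(A^*)^{\mathsf T}w$ annihilates $H^\infty(E,\mathbb C^n)$. Hence it equals $g^*$ for some $g\in H^\infty$ with $g(0)=0$.

Thus $\Psi$ is the boundary function of $A^{\mathsf T}w+g$, which is holomorphic in the annulus. Suppose that $\Psi$ vanishes on a set of positive measure. By the Luzin–Privalov theorem, $w=-(A^{\mathsf T})^{-1}g$ in the annulus. So $w$ extends holomorphically to $E$ with $w(0)=0$, and (6) gives $\lambda\bullet\Phi=0$. This contradicts linear independence. $\square$

The proof of Lemma 8 needs two auxiliary results.

**Lemma 9.** *Let $h_1,\dots,h_k\in H^\infty(E,\mathbb C^n)$ and $\varepsilon>0$. There are $\tau_0>0$ and $a\in L^\infty(T)$ with $a\ge\varepsilon$ and $\int a\,d\sigma\le\sum_iJ(h_i^*)+2\varepsilon$ such that*
$$f(z)+\tau A(z)h(z)\in D$$
*whenever $h\in\operatorname{conv}\{h_1,\dots,h_k\}$, $\ 0<\tau<\tau_0$, and $z\in E$ satisfies $\tau P[a](z)\le1-|z|$.*

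*Proof.* Put $b(\zeta):=\varepsilon+\sum_iq(\zeta,h_i^*(\zeta))$ and $R:=1+\max_i\|h_i\|_\infty$. Call $z\in E$ *good* if
$$\operatorname{conv}\Big\{0,\frac{h_1(z)}{P[b](z)},\dots,\frac{h_k(z)}{P[b](z)}\Big\}\subset D_z,$$
and *bad* otherwise.

For a.a. $\zeta$, the points $h_i(z)/P[b](z)$ tend to $h_i^*(\zeta)/b(\zeta)$ as $z\to\zeta$ in $\Gamma_\zeta$. These limits, and $0$, lie in the open convex set $\{q(\zeta,\cdot)<1\}$. By (b), all $z\in\Gamma_\zeta$ close to $\zeta$ are therefore good.

Let $I_z:=\{\zeta\in T:z\in\Gamma_\zeta\}$, and let $U_l$ be the union of the $I_z$ over all bad $z$ with $1-|z|<1/l$. The sets $U_l$ are open and decreasing, and their intersection has measure zero. So $\sigma(U_l)\to0$.

We have $\sigma(I_z)\ge(1-|z|)/\pi$, and on $I_z$ the Poisson kernel at $z$ is at least $1/(4(1-|z|))$. Hence $P[\mathbf 1_{I_z}](z)\ge1/(4\pi)$. Define
$$a:=b+\frac{4\pi R}{c}\mathbf 1_{U_l},\qquad\tau_0:=\frac{c}{lR},$$
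with $l$ so large that the second summand of $a$ has integral at most $\varepsilon$.

We must show that $X:=\tau h(z)/(1-|z|)$ lies in $D_z$. There are three cases.

- If $1-|z|\ge1/l$, then $\|X\|<c$, and (a) applies.
- If $1-|z|<1/l$ and $z$ is bad, then $P[a](z)>R/c$. So $\|X\|\le R/P[a](z)<c$, and (a) applies again.
- If $z$ is good, then $X=\theta h(z)/P[b](z)$ with $\theta=\tau P[b](z)/(1-|z|)\le1$. So $X\in D_z$. $\square$

**Lemma 10.** *Let $a\in L^\infty(T)$, $a\ge\varepsilon>0$, and $0<2\tau\|a\|_\infty\le1$. There is $\psi\in\mathcal O(E,E)$ such that:*

- *$\psi(E)$ lies in a compact subset of $\{\xi\in E:\tau P[a](\xi)\le1-|\xi|\}$;*
- *$|\psi(z)|\le|z|$ on $E$;*
- *$|\psi(z)-z|\le\frac{4\tau}{1-r}\int a\,d\sigma$ for $|z|\le r$.*

*Proof.* Let $H(\xi):=\int_T\frac{\zeta+\xi}{\zeta-\xi}a(\zeta)\,d\sigma(\zeta)$, so that $\operatorname{Re}H=P[a]\ge\varepsilon$. Apply Rouché's theorem on circles of radius between $e^{-2\tau\varepsilon}$ and $1$. For each $z\in E$, the equation
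$$\xi=z\,e^{-2\tau H(\xi)}$$
has exactly one root $\psi(z)\in E$, and this root is simple. Hence $\psi$ is holomorphic.

We have $|\psi(z)|=|z|e^{-2\tau P[a](\psi(z))}\le|z|e^{-2\tau\varepsilon}$. Since $1-e^{-2x}\ge x$ on $[0,\frac12]$, the first two assertions follow. For the third, use $|1-e^{-x}|\le|x|$ for $\operatorname{Re}x\ge0$, together with $|H(\xi)|\le\frac2{1-r}\int a\,d\sigma$ for $|\xi|\le r$. $\square$

*Proof of Lemma 8.* The set $K:=\{\Phi(Ah):h\in H^\infty,\ J(h^*)<1\}$ is convex and contains $0$. If $K\ne\mathbb R^N$, then $K\subset\{x:\lambda\bullet x\le1\}$ for some $\lambda\ne0$, and the lemma follows by homogeneity.

Suppose that $K=\mathbb R^N$, and let $\varepsilon>0$. By homogeneity there are $h_1,\dots,h_{2N}$ with $J(h_i^*)<\varepsilon$ such that the $\Phi(Ah_i)$ are the vectors $\pm e_1,\dots,\pm e_N$. Take $a$ from Lemma 9, so that $\int a\,d\sigma\le(2N+2)\varepsilon$. For small $\tau$, take $\psi$ from Lemma 10 and put
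$$v_i:=\frac{\Phi\big((f+\tau Ah_i)\circ\psi\big)-\Phi(f)}{\tau}=\frac{\Phi(f\circ\psi)-\Phi(f)}\tau+\Phi\big((Ah_i)\circ\psi\big).$$

By (6) and Lemma 10, the first term on the right has norm at most $C'\varepsilon$, where $C'$ depends only on $f$, $\Phi$ and $r$. The second term tends to $\Phi(Ah_i)$ as $\tau\to0$. Choosing first $\varepsilon$ and then $\tau$, we obtain
$$\|v_i-\Phi(Ah_i)\|<1/\sqrt N\quad\text{for all }i.$$

Every unit vector has scalar product at most $-1/\sqrt N$ with one of the $\pm e_j$. It therefore has negative scalar product with one of the $v_i$. Hence $0=\sum t_iv_i$ for some $t_i\ge0$ with $\sum t_i=1$.

Put $\tilde f:=(f+\tau A\sum t_ih_i)\circ\psi$. Then $\Phi(\tilde f)=\Phi(f)$, and $\tilde f(E)\subset\subset D$ by Lemmas 9 and 10. This contradicts the extremality of $f$. $\square$

## 3. Proofs of Theorems 4 and 5

In this section $C$ denotes constants depending only on $D$. We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$ on $E$, and $dS$ for the area measure divided by $\pi$. Put
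$$y(z):=1-|z|^2,\qquad Y(z):=\log(1/|z|^2).$$
Then $y\le Y\le2y$ for $\frac12\le|z|<1$. By Cauchy's estimate, $y\|f'\|\le C$ for all $f\in\mathcal O(E,D)$.

Let $u$ be the signed distance to $\partial D$, negative in $D$. Near $\partial D$ it is of class $\mathcal C^2$, and $\mathbf n:=2\nabla u$ has norm $1$. Extend $\mathbf n$ from a neighbourhood of $\partial D$ to a $\mathcal C^1$ mapping on $\bar D$.

**Lemma 11.** *There is $d\in\mathcal C^2(\bar D)$, with $0<d\le C\delta$ on $D$, that has the following property. For $f\in\mathcal O(E,D)$ put*
$$v:=\log(d\circ f),\qquad m:=\mathbf n\circ f,\qquad\beta:=\tfrac12(m\bullet\partial\bar m-\bar m\bullet\partial m).$$
*Then $|\beta|\le C\|f'\|$, $\ |\operatorname{Re}\bar\partial\beta|\le C\|f'\|^2$ in the sense of distributions, and*
$$\partial\bar\partial v+|\partial v|^2\le2\operatorname{Re}(\beta\,\bar\partial v)+C\|f'\|^2.\tag{7}$$

*Proof.* The first derivatives of $m$ are bounded by $C\|f'\|$, which gives the bound on $\beta$. For smooth $m$, the expression $m\bullet\partial\bar\partial\bar m-\bar m\bullet\partial\bar\partial m$ is purely imaginary. Therefore
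$$\operatorname{Re}\bar\partial\beta=\tfrac12\big(\|\bar\partial m\|^2-\|\partial m\|^2\big).$$
By approximation this identity holds for $m\in\mathcal C^1$, and the second bound follows.

Let $L(X,X')=\sum u_{j\bar k}X_j\bar X'_k$. Since $-\log\delta$ is plurisubharmonic, at points of $D$ near $\partial D$ we have $L(X,X)\ge0$ whenever $\nabla u\bullet X=0$. The vector $Z:=2\bar{\mathbf n}$ satisfies $\nabla u\bullet Z=1$. Apply the last inequality to $X-(\nabla u\bullet X)Z$, with $X$ arbitrary. For a constant $K>0$ with $K\ge L(Z,Z)$ we get
$$L(X,X)+K|\nabla u\bullet X|^2\ge2\operatorname{Re}\big(\overline{\nabla u\bullet X}\;L(X,Z)\big).$$

Let $d:=1-e^{Ku}$ near $\partial D$, extended to a positive $\mathcal C^2$ function on $D$. Suppose that $f(z)$ is near $\partial D$. The chain rule gives $L(f',Z)=m\bullet\partial\bar m$, and this equals $\beta$ because $\|m\|=1$ near $z$. With $X=f'$ we obtain
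$$\partial\bar\partial(d\circ f)\le2\operatorname{Re}\big(\beta\,\bar\partial(d\circ f)\big).$$
Division by $d\circ f$ gives (7). At the remaining points $f(z)$ lies in a fixed compact subset of $D$, and all terms of (7) are $O(\|f'\|^2)$. $\square$

**Lemma 12.** *Let $f$ map a neighbourhood of $\bar E$ holomorphically into $D$. For a suitable constant $C_1=C_1(D)$, put $b:=C_1y\,(1+\|f'\|^2)$ and*
$$F(z):=\int_E\Big(\frac{2z\,y(\xi)\beta(\xi)}{(1-z\bar\xi)^2}-\frac{1+z\bar\xi}{1-z\bar\xi}\,b(\xi)\Big)\,dS(\xi).$$
*Then $d(f(z))\ge c\,(1-|z|)\,e^{-|F(z)|}$ on $E$. Here $c>0$ depends only on $D$ and on a positive lower bound for $d\circ f$ on $\{|z|\le\frac12\}$.*

*Proof.* We work on the annulus $\frac12<|z|<1$, where $Y$ is harmonic. Put $w:=v-\log Y$. Substitute $v=w+\log Y$ in (7), use $2\operatorname{Re}(\beta\bar\partial w)-|\partial w|^2\le|\beta|^2$, and multiply by $Y$. This gives
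$$\partial\bar\partial(Yw)\le2\operatorname{Re}(\beta\,\bar\partial Y)+CY\|f'\|^2.$$
Now $\bar\partial Y-\bar\partial y=-y/\bar z$, and $\operatorname{Re}(\beta\bar\partial y)=\operatorname{Re}\bar\partial(y\beta)-y\operatorname{Re}\bar\partial\beta$. By Lemma 11, if $C_1$ is large enough, then
$$\partial\bar\partial(Yw)\le2\operatorname{Re}\bar\partial(y\beta)+b\tag{8}$$
in the sense of distributions.

Consider the Green function $\gamma(z,\xi):=\log\dfrac{|1-z\bar\xi|^2}{|\xi-z|^2}$. Direct computation gives
$$\frac1{y(z)}\frac{\partial\gamma}{\partial\bar\xi}=\frac{-1}{(\bar\xi-\bar z)(1-z\bar\xi)}=\frac z{(1-z\bar\xi)^2}-\frac{y(z)}{(\bar\xi-\bar z)(1-z\bar\xi)^2}.\tag{9}$$
Put
$$U(z):=2\operatorname{Re}\int_E\frac{\partial\gamma}{\partial\bar\xi}\,y\beta\,dS(\xi)-\int_E\gamma\,b\,dS(\xi).$$
Then $\partial\bar\partial U$ equals the right-hand side of (8). Since $\beta$ and $b$ are bounded, $U$ is continuous and tends to $0$ at $T$. Since $|y\beta|\le C$ and $|\partial\gamma/\partial\bar\xi|\le2/|\xi-z|$, we also have $U\le C$.

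Thus $Yw-U$ is superharmonic on the annulus and tends to $0$ at $T$. On $|z|=\frac12$ it is at least $-C_2Y$, where $C_2$ depends only on the data allowed for $c$. By the minimum principle,
$$Yw\ge U-C_2Y\quad\text{on the annulus}.\tag{10}$$

It remains to compare $U$ with $F$. Put
$$\kappa(z,\xi):=\frac{y(z)}{|\xi-z|\,|1-z\bar\xi|^2}.$$
The substitution $\xi=(z-\eta)/(1-\bar z\eta)$ gives
$$\int_E\kappa(z,\xi)\,dS(\xi)=\int_E\frac{dS(\eta)}{|\eta|\,|1-\bar z\eta|}\le C.\tag{11}$$
Let $t:=|\xi-z|^2/|1-z\bar\xi|^2$, so that $1-t=y(z)y(\xi)/|1-z\bar\xi|^2$. We have
$$\gamma=\log\frac1t\le\frac{1-t}{\sqrt t}\le(1-t)+\frac{(1-t)^2}{\sqrt t}.$$
Using $y(\xi)\le1-|z\xi|^2$ and $y(\xi)\le2|1-z\bar\xi|$, we get
$$\frac{\gamma(z,\xi)}{y(z)}\le\operatorname{Re}\frac{1+z\bar\xi}{1-z\bar\xi}+2y(\xi)\,\kappa(z,\xi).\tag{12}$$

Since $|y\beta|\le C$ and $yb\le C$, formulas (9), (11) and (12) yield
$$U\ge y\,(\operatorname{Re}F-C)\ge-Y(|F|+C).$$
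By (10), $w\ge-|F|-C-C_2$. As $d\circ f=Ye^w$, this proves the lemma on the annulus. For $|z|\le\frac12$ it suffices to decrease $c$. $\square$

**Lemma 13.** *Write the function of Lemma 12 as $F=\sum F_kz^k$. For every polynomial $\varphi=\sum\varphi_kz^k$,*
$$\Big|\sum_k\varphi_k\bar F_k\Big|\le C\|\varphi\|_{H^1}.\tag{13}$$

*Proof.* Expanding the kernels in power series gives
$$\sum_k\varphi_k\bar F_k=\int_E\big(2y\varphi'\bar\beta-(2\varphi-\varphi(0))\,b\big)\,dS.$$
For $h\in H^2$ we have $\int y|h'|^2dS\le\|h\|_{H^2}^2$. From $hf'=(hf)'-h'f$ we then get
$$\int_Ey\,|h|^2\|f'\|^2dS\le C\|h\|_{H^2}^2.$$
Factor $\varphi=h_1h_2$ with $\|h_1\|_{H^2}^2=\|h_2\|_{H^2}^2=\|\varphi\|_{H^1}$. These two estimates, the bound $|\beta|\le C\|f'\|$ and the Cauchy–Schwarz inequality give (13). $\square$

*Proof of Theorem 4.* Apply Lemma 12 to the mappings $z\mapsto f(rz)$, $r<1$. The constant $c$ can be chosen independent of $r$. The holomorphic functions satisfying (13) form a compact family. Letting $r\to1$ along a subsequence, we obtain $F$ satisfying (13) and $c'>0$ such that
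$$\delta(f(z))\ge c'(1-|z|)\,e^{-|F(z)|},\qquad z\in E.$$

By (13), $F\in H^2$. By Fefferman's duality theorem, the BMO norm of $F^*$ is at most $C$. The John–Nirenberg inequality then gives $e^{p|F^*|}\in L^1(T)$ for some $p=p(D)>0$ (see [Gar, Ch. VI] for both theorems).

Let $s$ be an outer function with $|s^*|=c'e^{-|F^*|}$. Then $s\in H^\infty$ and $1/s\in H^p$. Since $|F|\le P[|F^*|]$, the estimate (4) holds. $\square$

*Proof of Theorem 5.* On $\partial D$, the gradients of two defining functions differ by a positive continuous factor. So we may take $u$ to be the signed distance.

Let $s$ be zero-free, bounded and satisfy (4). Such an $s$ exists by Theorem 4. We apply Theorem 1 with $A:=sI$ and
$$q(\zeta,X):=\begin{cases}\Big(\operatorname{Re}\dfrac{s^*(\zeta)}{|s^*(\zeta)|}\,\mathbf n(f^*(\zeta))\bullet X\Big)^+&\text{if }f^*(\zeta)\in\partial D,\\[2mm]0&\text{if }f^*(\zeta)\in D.\end{cases}$$

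Condition (a), with $c=1$, is (4). Condition (b) is clear when $f^*(\zeta)\in D$. Suppose that $f^*(\zeta)\in\partial D$ and $s^*(\zeta)\ne0$. As $z\to\zeta$ in $\Gamma_\zeta$, uniformly for bounded $X$,
$$\begin{aligned}u\big(f(z)+(1-|z|)s(z)X\big)&=-\delta(f(z))+(1-|z|)\big(\operatorname{Re}(s^*(\zeta)\,\mathbf n(f^*(\zeta))\bullet X)+o(1)\big)\\&\le(1-|z|)\big(|s^*(\zeta)|\,(q(\zeta,X)-1)+o(1)\big).\end{aligned}$$
This gives (b).

By (1), $q(\zeta,\cdot)\not\equiv0$ for a.a. $\zeta$, so $f$ is almost proper. Also by (1), equation (5) holds with $0<\varrho\le2$. For the last assertion, take $s$ from Theorem 4 and put $g_1:=g/s$ and $\varrho_1:=\varrho/|s^*|$. $\square$

## 4. The case of plurisubharmonic defining functions

*Proof of Corollary 2.* After decreasing $\varepsilon$, we may assume that for $\|X\|\le\varepsilon$ the function $u_X:=u(f+AX)$ is bounded and subharmonic on $E$. We may also assume that $u_X\le-c$ on $\{|z|\le\frac12\}$, with $c>0$ independent of $X$.

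The subharmonic function $u_X-P[(u_X^*)^+]$ is non-positive on $E$ and at most $-c$ on $\{|z|\le\frac12\}$. Comparison with $c\log|z|/\log2$ on the annulus gives
$$u(f(z)+A(z)X)\le-c(1-|z|)+P\big[u(f^*+A^*X)^+\big](z),\qquad z\in E.\tag{14}$$
Replace $X$ by $(1-|z|)X$ and use (2). We find that $D_z$ contains the ball of radius $\min\{\varepsilon,c/M\}$, which is condition (a).

For a ball $V\subset\mathbb C^n$ with rational centre and radius, and for large $k\in\mathbb N$, put
$$\varphi_{V,k}:=\sup\big\{u(f^*+tA^*Y)^+/t:\ 0<t<1/k,\ Y\in V\big\}.$$
These functions are measurable, and they are bounded by (2). Let $\zeta$ be a point at which (3) holds and each $P[\varphi_{V,k}]$ has non-tangential limit $\varphi_{V,k}(\zeta)$. Almost every $\zeta$ is such a point.

If $q(\zeta,X)<c$, then (3) gives $V\ni X$ and $k$ with $\varphi_{V,k}(\zeta)<c$. By (14), $V\subset D_z$ for $z\in\Gamma_\zeta$ close to $\zeta$. By compactness, condition (b) holds for the gauge $q/c$. Apply Theorem 1 and multiply $\lambda$ and $g$ by $c$. $\square$

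*Proof of Corollary 7.* The Minkowski function $h$ of $D$ is continuous, plurisubharmonic and non-decreasing in each $|z_j|$. The function $\psi(x):=\log h(e^{x_1},\dots,e^{x_n})$ is convex and Lipschitz, and $\bar\Omega=\{\psi\le0\}$.

Write $f_j=I_jO_j$ with $I_j$ inner and $O_j$ outer, and put $x(\zeta):=(\log|f_j^*(\zeta)|)_j$. Take $u:=h-1$ and $A:=\operatorname{diag}(O_1,\dots,O_n)$. Since $|O_j^*|=|f_j^*|$ a.e., we have $h(f^*+A^*X)\le1+\|X\|$, which is (2).

Let $\psi'(x;\cdot)$ denote the directional derivative of $\psi$. Condition (3) holds with
$$q(\zeta,X):=\psi'\big(x(\zeta);(\operatorname{Re}(X_j/I_j^*(\zeta)))_j\big)^+$$
where $\psi(x(\zeta))=0$, and with $q:=0$ elsewhere.

By (1), $\psi(x(\zeta))=0$ a.e. Moreover, the vector $\varrho:=(I_j^*\Psi_j)_j$ is real and non-zero, and
$$\varrho(\zeta)\bullet(x'-x(\zeta))\le\psi'\big(x(\zeta);x'-x(\zeta)\big)^+=0\qquad(x'\in\bar\Omega).$$
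So $x(\zeta)$ maximizes $\varrho(\zeta)\bullet x'$ on $\bar\Omega$. Since $\Omega+(-\infty,0]^n=\Omega$, all $\varrho_j$ are non-negative.

Each $Q\Psi_j$ extends to a function in $H^\infty$. Put
$$R_j:=I_j\cdot(Q\Psi_j)\cdot\prod_{k=1}^m(1-\bar b_kz)\in H^\infty.$$
On $T$ we have $\zeta^{-m}R_j^*=|Q|^2\varrho_j\ge0$. Hence $R_j$ is a polynomial, and it has the stated form by the Fejér–Riesz theorem. Finally, $|R_j|=|Q|^2\varrho_j$ on $T$, and $I_j$ divides $R_j$ in $H^\infty$. Both assertions follow. $\square$

## 5. The case of worm domains

*Proof of Proposition 6.*

**Step 1: the disc.** On $W$ we can write $z_2=Re^{i\theta}$ with $R>0$ and $|\theta-t|<\pi/2$. Then $\Lambda:=\log R+i\theta$ is holomorphic on $W$, and
$$u=R\,\Theta,\qquad\Theta(R,\theta,t):=R+\frac{\chi(t)^2}R-2\cos(\theta-t).$$
The function $\Theta$ is convex on $\{R>0,\ |\theta-t|<\pi/2\}$. So $\mathcal K:=\{\Theta<0\}$ and its projection $\mathcal K'$ to the $(R,\theta)$-plane are bounded convex domains. Note that $\mathcal K'\supset(0,2)\times[-\mu,\mu]$.

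Consequently $\Sigma:=\Lambda(W)$ is a Jordan domain on the Riemann sphere, with $\infty$ on its boundary. It lies in a horizontal strip and contains the half-strip $\{\operatorname{Re}\tau<\log2,\ |\operatorname{Im}\tau|<\mu\}$. Let $\phi:E\to\Sigma$ be a conformal map.

The map $(z_1,\Lambda)$ takes $W$ biholomorphically onto a domain
$$\{(z_1,\tau):\tau\in\Sigma,\ t_-(\tau)<\log|z_1|^2<t_+(\tau)\}.$$
This Hartogs–Laurent domain is pseudoconvex, so $t_-$ and $-t_+$ are subharmonic. The least harmonic majorant $h$ of $t_-\circ\phi$ satisfies $t_-\circ\phi\le h\le t_+\circ\phi$. Let $\tilde h$ be a harmonic conjugate of $h$, and put
$$f:=\big(e^{(h+i\tilde h)/2},\,e^{\phi}\big).$$

If $h=t_\pm\circ\phi$ at one point, then equality holds everywhere by the maximum principle. In that case $f$ would be a non-constant disc in the strongly pseudoconvex part of $\partial W$, which is impossible. Hence $f\in\mathcal O(E,W)$. Since $\phi^{-1}\circ\Lambda$ is a left inverse of $f$, the disc $f$ is extremal by the Schwarz lemma.

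**Step 2: decay of $f_2$.** For real $x\le\log2-\mu$, the disc of radius $\mu$ about $x$ lies in $\Sigma$. Comparing Poincaré metrics, we see that $z=\phi^{-1}(x)$ satisfies $\operatorname{artanh}|z|\le|x|/\mu+C$. Also $|\phi'|\le C/(1-|z|)$, because $\operatorname{Im}\phi$ is bounded. So along the curve $z=\phi^{-1}(x)$, which tends to $T$ as $x\to-\infty$,
$$|f_2(z)|\le C(1-|z|)^{\mu/2},\qquad|f_2'(z)|\le C(1-|z|)^{\mu/2-1}.\tag{15}$$

Since $W$ does not meet $\{z_2=0\}$, we have $\delta(f(z))\le|f_2(z)|$. If $1/s\in H^p$, then $|s(z)|\ge c(1-|z|)^{1/p}$. Now (4) and (15) give $1+1/p\ge\mu/2$, which is (b).

**Step 3: the conormal along $f^*$.** The function $f_2$ is continuous on $\bar E$. It has bounded variation on $T$, because $\partial\mathcal K'$ is rectifiable. Hence $f_2'\in H^1$, and at a.a. $\zeta\in T$ the tangential and radial derivatives of $f_2$ are $i\zeta f_2'^*(\zeta)$ and $\zeta f_2'^*(\zeta)$ [Dur, Theorems 3.10 and 3.11].

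Fix such a $\zeta$ at which $f^*(\zeta)$ exists and $\phi(\zeta)\ne\infty$. The point $f^*(\zeta)$ corresponds to some $(R_0,\theta_0,t_0)\in\bar{\mathcal K}$ with $R_0>0$ and $(R_0,\theta_0)\notin\mathcal K'$. Thus $\Theta(R_0,\theta_0,\cdot)$ attains its minimum $0$ at $t_0$. In particular $u_{z_1}(f^*(\zeta))=0$.

By convexity,
$$\Theta_R\,(R-R_0)+\Theta_\theta\,(\theta-\theta_0)\le0\quad\text{on }\bar{\mathcal K}',$$
where the derivatives are taken at $(R_0,\theta_0,t_0)$. Therefore, as $z\to\zeta$ in $\bar E$,
$$\operatorname{Re}\big(u_{z_2}(f^*(\zeta))\,(f_2(z)-f_2(\zeta))\big)\le O\big(|f_2(z)-f_2(\zeta)|^2\big).$$
Let $z\to\zeta$ along $T$ from both sides, and then along the radius. We obtain
$$\zeta\,u_{z_2}(f^*(\zeta))\,f_2'^*(\zeta)\ge0.\tag{16}$$

**Step 4: proof of (a).** Suppose that $\zeta\varrho\nabla u(f^*)=g^*$ with $\varrho>0$ and $g\in H^1$. Since $u_{z_1}(f^*)=0$ a.e. and $\nabla u\ne0$ on $\partial W$, we have $g_2\not\equiv0$.

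By (16), the function $g_2f_2'\in H^{1/2}$ has non-negative boundary values. Every such function is constant [Neu-New], and here the constant is non-zero. As $|g_2(z)|\le C/(1-|z|)$, we get $|f_2'(z)|\ge c(1-|z|)$ on $E$. For $\mu>4$ this contradicts (15). $\square$
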